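\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\cZ{\mathcal{Z}}
\def\1{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[Resonances of random SFTs]{Resonances and the Riemann hypothesis for random subshifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
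Let $X$ be a non-trivial mixing shift of finite type, and let $f$ be a H\"older potential with transfer operator $L_f$. Keep each word of length $n$ independently with probability $\alpha \in (0,1)$, and regard the other words as a hole. We determine the outer spectrum of the resulting open system as $n$ tends to infinity. Let $\rho$ be the larger of $(\alpha e^{P(2f)})^{1/2}$ and $e^{\beta(f)}$, where $P$ is the pressure and $\beta$ is the maximal ergodic average. Beyond $\rho$ and the essential radius, the spectrum is that of $\alpha L_f$, up to exponentially small errors. For locally constant potentials the radius $\rho$ is optimal, and when the first term dominates, eigenvalues accumulate at every point of the circle of radius $\rho$. In particular, for a supercritical random subshift of a full shift, the modulus of the second eigenvalue is asymptotic to the square root of the first. Thus its zeta function satisfies an asymptotic Riemann hypothesis, with poles along the whole critical line. We also obtain exponentially accurate formulas for pressure and escape rates, rates of convergence to conditionally invariant measures, and a description of the resonances of random open suspension flows to the right of half the entropy.
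\end{abstract}

\maketitle

\section{Introduction}

A random subshift of finite type, in the sense of McGoff \cite{McGoff2012}, is obtained by thinning the language of a fixed system. Let $X$ be a non-trivial mixing one-sided subshift of finite type (SFT), and fix $\alpha \in (0,1)$. Each word of length $n$ in $X$ is independently \textit{allowed} with probability $\alpha$, and is \textit{forbidden} otherwise. The cylinder sets of the forbidden words form a random hole $H_n$, and the points whose orbits never enter $H_n$ form the random SFT $Y_n$. One asks how $Y_n$ typically behaves when $n$ is large; see also \cite{Broderick,McGoffPavlov}.

McGoff \cite{McGoff2012} proved that the entropy of $Y_n$ converges in probability to $h(X)+\log\alpha$ when this number is positive. In \cite{McGoff2018} he proved, for a H\"older potential $f$ and for $\alpha$ above a threshold $\gamma_0$, that the pressure of $f$ on $Y_n$ converges to $P(f)+\log\alpha$ and that the escape rate of the Gibbs measure through $H_n$ converges to $-\log\alpha$.

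These results concern the leading eigenvalue of a transfer operator. The other eigenvalues, called resonances, govern the finer behavior of an open system: the speed of convergence to a conditionally invariant measure \cite{DemersYoung}, the error term in the count of periodic orbits, and the poles of the zeta function. For small holes the operator can be studied by perturbation theory \cite{FP,KL}, and for a fixed Markov hole by Perron--Frobenius theory \cite{CMS}. Neither approach locates the resonances of $H_n$, which has expected measure $1-\alpha$ and exponentially many pieces.

Our first main result (Theorem \ref{Thm:Main}) locates all the resonances outside an explicit disc, for every $\alpha$. Our second (Theorem \ref{Thm:Sharp}) shows that, for locally constant potentials, this disc cannot be made smaller.

\subsection{Resonances of random SFTs}

Fix $\theta\in(0,1)$, and let $\cB$ be the space of complex functions on $X$ whose $j$th variation is $O(\theta^j)$ (see Section \ref{Sect:Background}). For $f \in \cB$, the closed and open transfer operators on $\cB$ are
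\[
L_f\varphi(x)=\sum_{\sigma y=x}e^{f(y)}\varphi(y),\qquad L_{f,n}\varphi=L_f(\1_{X\setminus H_n}\varphi).
\]
For real $F$, let $\beta(F)$ be the maximum of $\int F\,d\nu$ over invariant probability measures $\nu$. Define
\[
\rho=\max\Bigl\{\sqrt{\alpha e^{P(2\re f)}},\ e^{\beta(\re f)}\Bigr\},\qquad
R=\max\bigl\{\rho,\ \theta\alpha e^{P(\re f)}\bigr\}.
\]
The last quantity is the usual bound for the essential spectral radius of $\alpha L_f$. If $f$ is locally constant, then $\theta$ can be taken so small that $R=\rho$. We say that an event holds \textit{with overwhelming probability} if, for every $K$, it fails with probability at most $e^{-Kn}$ for all large $n$.

\begin{theorem}\label{Thm:Main}
Let $f\in\cB$ and $\alpha\in(0,1)$. Let $r>R$ be a number that is not the modulus of an eigenvalue of $\alpha L_f$, and let $z_1,\dots,z_D$ be the eigenvalues of $\alpha L_f$ of modulus greater than $r$, listed with algebraic multiplicity. Then there is $c>0$ such that, with overwhelming probability, the spectrum of $L_{f,n}$ in $\{|z|\ge r\}$ consists of exactly $D$ eigenvalues $\lambda_1,\dots,\lambda_D$, listed with algebraic multiplicity, and they can be ordered so that
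\[
|\lambda_i-z_i|\le e^{-cn}\qquad(1\le i\le D).
\]
\end{theorem}

Each of the two terms in $\rho$ is necessary.

\begin{theorem}\label{Thm:Sharp}
Let $f\in\cB$ and $\alpha\in(0,1)$.
\begin{enumerate}
\item[(a)] Let $0<r<e^{\beta(\re f)}$ and $D\geq 0$. With probability bounded away from zero as $n\to\infty$, the spectrum of $L_{f,n}$ has more than $D$ points of modulus greater than $r$.
\item[(b)] Suppose that $f$ is locally constant and $\alpha e^{P(2\re f)}>e^{2\beta(\re f)}$. For every $\epsilon>0$, with probability tending to one, every point of the circle $\{|z|=\rho\}$ lies within $\epsilon$ of an eigenvalue of $L_{f,n}$.
\end{enumerate}
\end{theorem}

The case $f=0$ describes the Artin--Mazur zeta function $\zeta_{Y_n}$, whose poles are the reciprocals of the non-zero eigenvalues of the transition matrix of $Y_n$. If $\alpha e^{h(X)}>1$, then the poles inside the circle of radius $(\alpha e^{h(X)})^{-1/2}$ converge to those of $\zeta_X(\alpha z)$, and poles accumulate at every point of that circle. For full shifts this reads as follows.

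\begin{corollary}[Riemann hypothesis]\label{Cor:RH}
Let $X$ be the full shift on $q$ symbols, and suppose $\alpha q>1$. Let $\lambda_1,\lambda_2,\dots$ be the eigenvalues of the transition matrix of $Y_n$, in order of decreasing modulus. Then $\lambda_1\to\alpha q$ and $|\lambda_2|\to\sqrt{\alpha q}$ in probability. For every $\epsilon>0$, with overwhelming probability,
\[
\bigl|\,|Y_n\cap\Fix(\sigma^k)|-\lambda_1^k\,\bigr|\le q^n\bigl(\sqrt{\alpha q}+\epsilon\bigr)^k\quad\text{for all }k\ge1,
\]
and the only poles of $s\mapsto\zeta_{Y_n}(\lambda_1^{-s})$ with $\re s>1/2+\epsilon$ are those with $\lambda_1^{s}=\lambda_1$. With probability tending to one, every point of the line $\re s=1/2$ lies within $\epsilon$ of a pole.
\end{corollary}

\begin{remark}
The two theorems play the roles of Friedman's theorem \cite{Friedman,Bordenave} and of the Alon--Boppana bound. For sparse random graphs with non-normal operators, square-root upper bounds are proved in \cite{BLM,Coste2021,Coste2023}, and lower bounds were obtained recently in \cite{BZ,CZ,McKenzie}. Deterministic Ramanujan subshifts are studied in \cite{BGV}. The random graph models just mentioned are locally tree-like. In our model the underlying graph is deterministic, and for a full shift it is a de Bruijn graph, whose local limit is a Cayley graph of the amenable lamplighter group \cite{GLN}. Moreover, $L_{f,n}$ does not reduce to a matrix for a general H\"older potential.
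\end{remark}

\begin{remark}
The proof filters out the expected eigenvalues with a polynomial in $L_{f,n}$, and bounds the filtered operator by moments. Removing known eigenvalues with polynomials goes back to Friedman's sidestepping argument \cite{Friedman}, and expansions in centered factors are used in \cite{Bordenave,BLM}. Our count of repeated words develops the repeat covers of \cite{McGoff2018,McGoffPavlov}. The main new point is that, if centering is done in blocks of length a small multiple of $n$, then a single repeated word in each block forces almost every short subword to be repeated. This produces the square root. The same competition between mean, variance and extreme weights is familiar from polymers on trees \cite{DES}.
\end{remark}

\begin{remark}
We prove Theorem \ref{Thm:Sharp}(b) only for locally constant potentials. We do not determine the distribution of the eigenvalues inside the circle.
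\end{remark}

\subsection{Escape through random holes}

Let $f\in\cB$ be real, with Gibbs measure $\mu$, and let $U_k$ be the set of points $x$ with $\sigma^jx\notin H_n$ for $0\le j<k$. By the Gibbs property, the threshold of \cite{McGoff2018} is $\gamma_0=e^{\beta(f)-P(f)}$. The whole range $\alpha>\gamma_0$ turns out to have a spectral gap that is uniform in $n$.

\begin{corollary}\label{Cor:Escape}
Suppose $\alpha>\gamma_0$. Let $r_1$ be the larger of $R$ and the largest modulus of a non-leading point of the spectrum of $\alpha L_f$. Then $r_1<\alpha e^{P(f)}$, and for each $r\in(r_1,\alpha e^{P(f)})$ there is $c>0$ such that the following hold with overwhelming probability.
\begin{enumerate}
\item[(a)] The pressure $P_{Y_n}(f)$ is within $e^{-cn}$ of $P(f)+\log\alpha$, and the escape rate $-\lim_k k^{-1}\log\mu(U_k)$ is within $e^{-cn}$ of $-\log\alpha$.
\item[(b)] As $k\to\infty$, the measures $\sigma^k_*\,\mu(\,\cdot\mid U_k)$ converge in total variation to a conditionally invariant measure, with error $O\bigl((re^{-P_{Y_n}(f)})^k\bigr)$. The implied constant may depend on the hole.
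\end{enumerate}
\end{corollary}

A two-sided H\"older potential is cohomologous to a one-sided one \cite[Chapter 1]{PP}. Hence part (a) sharpens both main theorems of \cite{McGoff2018}.

\subsection{Random open flows}

Let $\tau\in\cB$ be strictly positive, and consider the suspension semiflow over $Y_n$ with roof $\tau$. Suppose $\alpha e^{h(X)}>1$, and define $\delta>0$ by $\alpha e^{P(-\delta\tau)}=1$. This number should be thought of as the entropy of the random flow. Consider the half-plane
\[
\Omega=\bigl\{s\in\C:\ \re s>\delta/2,\ \ \theta\alpha e^{P(-\tau\re s)}<1\bigr\},
\]
which contains $\delta$. A \textit{resonance} of the flow is a point $s\in\Omega$ at which $1$ is an eigenvalue of $L_{-s\tau,n}$. Let $\cZ$ be the deterministic set defined in the same way by $\alpha L_{-s\tau}$. Multiplicities are defined in Section \ref{Sect:Applications}.

\begin{theorem}\label{Thm:Flow}
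Let $U$ be a bounded open set with $\overline U\subset\Omega$ and $\partial U\cap\cZ=\varnothing$. With overwhelming probability, the number of resonances in $U$ equals the number of points of $\cZ$ in $U$, both counted with multiplicity.
\end{theorem}

\begin{remark}
For locally constant $\tau$, this covers every compact subset of $\{\re s>\delta/2\}$. For constant $\tau$, Theorem \ref{Thm:Sharp}(b) shows that $\delta/2$ is optimal. The same line appears in the conjecture of Jakobson and Naud on hyperbolic surfaces \cite{JN}. Theorem \ref{Thm:Flow} is the analogue for random holes of the theorem of Calder\'on, Magee and Naud on random covers of Schottky surfaces \cite{CMN}, which improved on \cite{MN}.
\end{remark}

\subsection{Outline of the paper}

Section \ref{Sect:Background} fixes notation. Section \ref{Sect:MainProof} derives Theorem \ref{Thm:Main} from two probabilistic estimates. These are proved in Section \ref{Sect:Moments}, using the combinatorial lemmas of Section \ref{Sect:Repeats}. Section \ref{Sect:Circle} proves Theorem \ref{Thm:Sharp}, and Section \ref{Sect:Applications} proves the corollaries and Theorem \ref{Thm:Flow}.

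\section{Background and notation}\label{Sect:Background}

\subsection{Symbolic dynamics}

Let $\cA$ be the alphabet of $X$, and let $\sigma$ be the shift. Passing to a higher block presentation only changes $n$ by a constant, so we assume that $X$ is a one-step SFT. We write $B_j$ for the set of words of length $j$ in $X$, with $B_0$ consisting of the empty word, and $[u]$ for the set of points that begin with $u$.

For $j\ge0$, let $\var_j\varphi$ be the supremum of $|\varphi(x)-\varphi(y)|$ over points that agree in their first $j$ coordinates. Put $|\varphi|_\theta=\sup_j\theta^{-j}\var_j\varphi$ and $\|\varphi\|=\|\varphi\|_\infty+|\varphi|_\theta$. Then $\cB=\{\varphi:\|\varphi\|<\infty\}$ is a Banach algebra. Let $V_j\subset\cB$ be the space of functions of the first $j$ coordinates. Choose a point $x_u\in[u]$ for every word $u$, and set $E_j\varphi=\sum_{u\in B_j}\varphi(x_u)\1_{[u]}$. Then
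\begin{equation}\label{Eqn:Approx}
\|\varphi-E_j\varphi\|_\infty\le\theta^j|\varphi|_\theta,\qquad|\varphi-E_j\varphi|_\theta\le2|\varphi|_\theta .
\end{equation}

\subsection{Pressure and transfer operators}\label{Sect:Transfer}

Write $S_jf=\sum_{i<j}f\circ\sigma^i$. For real $F\in\cB$ and $u\in B_j$, write $S_jF(u)=\sup_{[u]}S_jF$. We use the following standard facts \cite[Chapters 2, 3, 5 and 10]{PP}. First,
\begin{equation}\label{Eqn:Pressure}
\sum_{u\in B_j}e^{S_jF(u)}\le Ce^{jP(F)},\qquad\sum_{x\in\Fix(\sigma^j)}e^{S_jF(x)}=(1+o(1))e^{jP(F)} .
\end{equation}
Second, $e^{P(F)}$ is a simple eigenvalue of $L_F$, and the rest of the spectrum lies in a smaller disc. It has a strictly positive eigenfunction $\varphi_0$ and a fully supported eigenmeasure $\nu_0$, and the Gibbs measure is $\varphi_0\nu_0$. Third, the essential spectral radius of $L_f$ is at most $\theta e^{P(\re f)}$. Finally, for $u\in B_j$ let $L_f^u\varphi(x)=e^{S_jf(ux)}\varphi(ux)$ if $ux\in X$, and $0$ otherwise. If $\re f\le F$, then bounded distortion gives
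\begin{equation}\label{Eqn:Branch}
\|L_f^u\|\le Ce^{S_jF(u)},
\end{equation}
where $C$ depends only on $\theta$ and on a bound for $|f|_\theta$.

Adding a constant to $f$ rescales $L_f$ and $L_{f,n}$. Replacing $f$ by the cohomologous function $S_jf/j$ conjugates both by the same multiplication operator. Since $\max_X S_jF/j\to\beta(F)$, we may therefore assume that $\re f$ is bounded pointwise by any given number greater than $\beta(\re f)$.

Suppose that $f\in V_{j_0}$, with $j_0\geq 1$. Then $L_f$ preserves $V_j$ for $j\ge j_0$, and maps $V_{j+1}$ into $V_j$. Also, $L_f^k$ multiplies the seminorm $\sup_{i\ge j_0}\theta^{-i}\var_i$ by at most $C\theta^ke^{kP(\re f)}$. Hence its generalized eigenfunctions with $|\lambda|>\theta e^{P(\re f)}$ lie in $V_{j_0}$. Likewise, those of $L_{f,n}$ lie in $V_n$ when $n\ge j_0$.

\subsection{Basics of random SFTs}

For $u\in B_n$, let $\xi_u$ be the indicator that $u$ is allowed. To count eigenvalues we interpolate between the closed and open systems. For $t\in[0,1]$, put
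\[
\xi^t_u=(1-t)\alpha+t\xi_u .
\]
These variables are independent, take values in $[0,1]$, and have mean $\alpha$. Consequently the expectation of a product of them, with repetitions allowed, is at most $\alpha^j$, where $j$ is the number of distinct words that occur. We regard $\xi^t$ also as a function in $V_n$. For a word $u\in B_{k+n}$, let $\xi^t(u)$ be the product of the $\xi^t_v$ over the subwords $v$ of length $n$ that start at the first $k$ positions of $u$.

\subsection{Frames and repeats}\label{Sect:Frames}

Our moments are sums over tuples of words and periodic points. The following terms let us treat all of them together. Given a real $F\in\cB$, set
\[
A=\|F\|_\infty+|\log\alpha|,\qquad\eta=\frac{|\log\alpha|}{36A},\qquad m=\lfloor\eta n\rfloor,\qquad\ell=\lfloor\sqrt n\rfloor .
\]
We take $n$ large enough that $\ell\le m$. Note that $3m\le n/2$.

\begin{definition}
A \textit{frame} $\Gamma$ is a finite disjoint union of directed paths and cycles, each with at least $n$ vertices. The vertices are called \textit{sites}, and $i+1$ denotes the successor of the site $i$. A \textit{labeling} is a map $w:\Gamma\to\cA$ with $w_iw_{i+1}\in B_2$ whenever $i+1$ exists. The \textit{window} at $i$ is $w_i\cdots w_{i+n-1}$, and the \textit{type} at $i$ is $w_i\cdots w_{i+\ell-1}$, provided these sites exist.
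\end{definition}

Let $\cT(w)$ be the set of types in $w$, and let $a_v$ be the number of sites of type $v$. Let $e_1(w)$ be the number of sites whose type occurs exactly once, and let $e_3(w)$ be the number whose type occurs at least three times. For real $G\in\cB$, write
\[
G(v)=\sup_{[v]}G,\qquad S_\Gamma G(w)=\sum_{v\in\cT(w)}a_vG(v).
\]

\begin{definition}
A \textit{marked frame} is a frame with a collection of disjoint non-empty intervals of sites, called \textit{blocks}. The other sites are \textit{plain}, and a maximal interval of plain sites is a \textit{gap}. We require that:
\begin{itemize}
\item every component contains a block;
\item every block has at most $m$ sites, and every gap has at most $n+m$ sites;
\item every path begins with a block and ends with a gap of exactly $n$ sites.
\end{itemize}
A labeling is \textit{linked} if every block contains a site whose window also occurs at another site of $\Gamma$.
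\end{definition}

Let $\Delta$ be the number of plain sites, and let $W(w)$ be the number of distinct windows at the sites of blocks. For a block $I$, define
\[
\Xi_I(w)=\prod_{i\in I}\xi^t_{w_i\cdots w_{i+n-1}}-\alpha^{|I|},\qquad\text{and put}\qquad\Xi(w)=\alpha^\Delta\prod_I\Xi_I(w).
\]

All our frames have at most $C$ components, $C$ blocks and $Cn$ sites, for some $C$ that is fixed before $n$ tends to infinity. Terms $o(n)$ may depend on $C$, but they are uniform over such frames and their labelings. In particular, $S_\Gamma G(w)$ differs by $o(n)$ from the sum of the Birkhoff sums of $G$ along the components, because the difference is $O(\ell+n\theta^\ell)$.

\section{Resonances of random SFTs}\label{Sect:MainProof}

We prove a normalized version of Theorem \ref{Thm:Main} that is uniform in a parameter. The uniformity is needed only for Theorem \ref{Thm:Flow}. The probabilistic input is contained in properties (I) and (II) below, whose proofs are postponed.

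\begin{proposition}\label{Prop:Main}
Let $F\in\cB$ be real, and suppose that
\begin{equation}\label{Eqn:Normal}
F\le0,\qquad\alpha e^{P(2F)}\le1,\qquad\theta\alpha e^{P(F)}<1 .
\end{equation}
Let $f,\tau\in\cB$, let $r>1$, and let $\cD\subset\C$ be a closed disc, possibly of radius zero. Suppose that for each $s\in\cD$ the potential $f_s=f-s\tau$ satisfies $\re f_s\le F$, and that $\alpha L_{f_s}$ has no spectrum in $\{1\le|z|\le r\}$. Then there is $c>0$ such that, with overwhelming probability, the conclusion of Theorem \ref{Thm:Main} holds for all $f_s$, $s\in\cD$, simultaneously.
\end{proposition}

\begin{proof}
Write $L=L_{f_s}$ and $\cL\varphi=L(\xi^t\varphi)$. Thus $\cL=\alpha L$ at $t=0$, and $\cL=L_{f_s,n}$ at $t=1$. Let $g(z)=\prod_{i=1}^D(z-z_i)$, where the $z_i$ are the eigenvalues of $\alpha L$ outside the unit disc. By analytic perturbation theory \cite[Chapter VII]{Kato}, $D$ is independent of $s$ and the coefficients of $g$ are holomorphic near $\cD$. The operator $g(\alpha L)$ vanishes on the generalized eigenspaces of the $z_i$. So Cauchy's formula on the unit circle gives
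\begin{equation}\label{Eqn:Filter}
\sup_{s\in\cD}\ \sup_{j\ge0}\ \|(\alpha L)^jg(\alpha L)\|<\infty .
\end{equation}
Define
\[
M_k=\max_{v\in B_n}\ \sum_{u\in B_k:\,uv\in B_{k+n}}\xi^t(uv)\,e^{S_kF(u)} .
\]
Lemmas \ref{Lemma:Mass} and \ref{Lemma:Filtered} provide constants $\vartheta\in(0,1)$, $C_1>0$ and $C_2>0$ with the following properties.
\begin{enumerate}
\item[(I)] For every $J$, with overwhelming probability, $\theta^kM_k\le e^{C_1n}\vartheta^k$ for all $0\le k\le Jn$ and all $t\in[0,1]$.
\item[(II)] For every integer $N\ge1$ and every $K$, for all large $n$,
\[
\PP\Bigl(\bigl|\cL^kg(\cL)^N\varphi(x)\bigr|>e^{C_2n}\|\varphi\|\Bigr)\le e^{-Kn}
\]
for each fixed $s\in\cD$, $t\in[0,1]$, $x\in X$, $\varphi\in\cB$ and $0\le k\le\eta Nn/2$.
\end{enumerate}
It is essential that $C_1$, $C_2$ and the constants $C_3,C_4,C_5$ below do not depend on $N$. We fix $N$, to be specified in Step 4, and put $k=\lfloor\eta Nn/2\rfloor$.

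\smallskip
\textit{Step 1: regularity of eigenfunctions.} If two points agree in at least their first $n$ coordinates, then the same words $u$ can precede them, and with the same weights $\xi^t$. Using bounded distortion for such pairs and the supremum norm for the others, we obtain for all $j$
\begin{equation}\label{Eqn:LY}
\|\cL^j\varphi\|_\infty\le M_j\|\varphi\|_\infty,\qquad|\cL^j\varphi|_\theta\le M_j\bigl(\theta^j|\varphi|_\theta+C\theta^{-n}\|\varphi\|_\infty\bigr).
\end{equation}
Let $k_0=\lceil(C_1+1)n/|\log\vartheta|\rceil$. We work on the event in (I), with $Jn\ge\max(k,k_0)$, so that $\theta^{k_0}M_{k_0}\le1/4$. By \eqref{Eqn:Approx} and \eqref{Eqn:LY},
\[
\limsup_{j\to\infty}\|\cL^{k_0}(1-E_j)\|\le1/2.
\]
Since $E_j$ has finite rank, the essential spectral radius of $\cL$ is less than one. Moreover, if $\cL\varphi=\lambda\varphi$ with $|\lambda|\ge1$, then \eqref{Eqn:LY} gives $|\varphi|_\theta\le\frac14|\varphi|_\theta+C\theta^{-n-k_0}\|\varphi\|_\infty$. Hence
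\begin{equation}\label{Eqn:Regular}
\|\varphi\|\le e^{C_3n}\|\varphi\|_\infty .
\end{equation}

\smallskip
\textit{Step 2: a family of test functions.} For $0\le j\le k$, $u\in B_j$ and $v\in B_n$ with $uv\in B_{j+n}$, set
\[
\varphi_{u,v}(x)=\1_{[v]}(x)\exp\bigl(S_jf_s(ux)-S_jF(u)\bigr).
\]
These functions are deterministic, and they satisfy $\|\varphi_{u,v}\|\le C\theta^{-n}$ and
\begin{equation}\label{Eqn:Push}
\cL^j\1_{[u]}=\sum_v\xi^t(uv)\,e^{S_jF(u)}\varphi_{u,v}.
\end{equation}
We claim that, with overwhelming probability,
\begin{equation}\label{Eqn:Test}
\|\cL^{k-j}g(\cL)^N\varphi_{u,v}\|_\infty\le e^{C_4n}\quad\text{for all }j,u,v,s,t .
\end{equation}
Indeed, \eqref{Eqn:LY} and the trivial bound $M_j\le|\cA|^j$ show that $\cL^{k-j}g(\cL)^N\varphi_{u,v}$ has norm $e^{O(n)}$ for every hole. In the supremum norm it is also Lipschitz in $(s,t)$, with constant $e^{O(n)}$. So it suffices to bound its values on a deterministic set of $e^{O(n)}$ triples $(s,t,x)$. There are $e^{O(n)}$ choices of $(j,u,v)$. The implied constants here depend on $N$, but $K$ in (II) is arbitrary, so a union bound proves the claim.

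\smallskip
\textit{Step 3: all functions.} Let $\varphi\in\cB$, and put $E_{-1}=0$. Then
\[
\varphi=(\varphi-E_k\varphi)+\sum_{j=0}^k(E_j-E_{j-1})\varphi,\qquad(E_j-E_{j-1})\varphi=\sum_{u\in B_j}c_u\1_{[u]},
\]
where $|c_u|\le\theta^{j-1}\|\varphi\|$ for $u\in B_j$. By \eqref{Eqn:Push} and \eqref{Eqn:Test},
\[
\|\cL^kg(\cL)^N(E_j-E_{j-1})\varphi\|_\infty\le\theta^{j-1}M_j\,|B_n|\,e^{C_4n}\|\varphi\| .
\]
The operator $g(\cL)^N$ is bounded in the supremum norm by a constant $C_N$. Therefore
\[
\|\cL^kg(\cL)^N(\varphi-E_k\varphi)\|_\infty\le C_N\theta^kM_k\|\varphi\|.
\]
Summing these bounds and using (I), we get for all large $n$
\begin{equation}\label{Eqn:All}
\|\cL^kg(\cL)^N\varphi\|_\infty\le e^{C_5n}\|\varphi\|\quad\text{for all }\varphi,s,t .
\end{equation}

\smallskip
\textit{Step 4: location and multiplicity.} Let $\lambda$ be a point of the spectrum of $\cL$ with $|\lambda|\ge r$. By Step 1 it is an eigenvalue, and \eqref{Eqn:Regular} and \eqref{Eqn:All} give
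\[
|\lambda|^k|g(\lambda)|^N\le e^{(C_3+C_5)n}.
\]
Choose $N$ so large that $r^k\ge e^{(C_3+C_5+1)n}$ for large $n$. Then $|g(\lambda)|\le e^{-n/N}$. If $D=0$, this is impossible, and we are done. Otherwise $\lambda$ is within $\epsilon_n=e^{-n/(ND)}$ of some $z_i$.

Fix $s$, and take the union of the open discs of radius $2\epsilon_n$ about the $z_i$. For large $n$, uniformly in $s$, its closure lies in $\{|z|>r\}$. Its boundary lies in the resolvent set of $\cL$ for every $t\in[0,1]$. Since $\cL$ is norm continuous in $t$, the total multiplicity of the eigenvalues in each component of the union is independent of $t$. Each component has diameter at most $4D\epsilon_n$. Comparing $t=0$ with $t=1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Choose $r_0\in(R,r)$ such that $\alpha L_f$ has no spectrum in $\{r_0\le|z|\le r\}$, and subtract $\log r_0$ from $f$. Then $\beta(\re f)<0$, so by Section \ref{Sect:Transfer} we may assume $\re f\le0$. Now $F=\re f$ satisfies \eqref{Eqn:Normal}. Apply Proposition \ref{Prop:Main} with $\tau=0$, $\cD=\{0\}$ and radius $r/r_0$.
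\end{proof}

\section{Repeat estimates}\label{Sect:Repeats}

This section is deterministic. Its first lemma bounds sums in which each type is charged only once, however often it occurs. The proof uses the parsing of Ziv and Lempel \cite{ZL}.

\begin{lemma}\label{Lemma:Count}
Let $\psi\in\cB$ be real, with $\psi\le0$ and $P(\psi)\le0$. Then for every frame,
\[
\sum_w\ \prod_{v\in\cT(w)}e^{\psi(v)}\le e^{o(n)} .
\]
\end{lemma}

\begin{proof}
Cutting a cycle open adds labelings and removes types. Since $\psi\le0$, we may therefore assume that $\Gamma$ consists of paths. Order the sites one path after another, and parse $w$ in that order. If the current site has a type that occurs at an earlier site, record both sites and move forward $\ell$ places. Otherwise, call the current site \textit{literal} and move forward one place.

At most $|\Gamma|/\ell$ pairs are recorded, so the number of possible records is at most $(|\Gamma|^2+1)^{|\Gamma|/\ell}=e^{o(n)}$. The record determines the literal sites, and they form $O(\sqrt n)$ intervals. The record and the words $u^1,u^2,\dots$ on these intervals determine $w$, since the remaining symbols can be copied one at a time.

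The literal sites that have types have distinct types, and only $O(\ell)$ sites have no type. As $\psi\le0$, it follows that
\[
\sum_{v\in\cT(w)}\psi(v)\le\sum_iS_{|u^i|}\psi(u^i)+o(n).
\]
For a fixed record, sum over the words $u^i$ separately. By \eqref{Eqn:Pressure}, each of these $O(\sqrt n)$ sums is bounded by a constant.
\end{proof}

The next lemma is the source of the square root in $\rho$. It also shows that plain sites, and types that occur three times, are exponentially costly.

\begin{lemma}\label{Lemma:Linked}
Suppose that $F\le-\kappa$ for some $\kappa\ge0$, and that $\alpha e^{P(2F)}\le1$. Then for every marked frame,
\[
\sum_{w\text{ \rm linked}}\alpha^{\Delta+W(w)}\exp\bigl(S_\Gamma F(w)+\kappa e_3(w)/3\bigr)\le\alpha^{\Delta/4}e^{o(n)} .
\]
\end{lemma}

\begin{proof}
Let $w$ be linked. We first show that
\begin{equation}\label{Eqn:Singles}
e_1(w)\le9\eta\Delta .
\end{equation}
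Each block $I$ contains a site $i$ whose window is repeated. The types at $i,\dots,i+n-\ell$ are then repeated too, and these sites include the $n-2m$ sites that follow $I$. Let $j\ge0$ be the length of the gap after $I$. This gap and the next block, if there is one, contain at most $j+m$ sites. So at most $\max(0,j+3m-n)$ of them have a type that occurs only once. This number vanishes if $j\le n/2$, and otherwise it is at most $4m\le8\eta j$. We have now accounted for all sites except those in the first block of each path. Such a block has at most $\eta n$ sites, which we charge to the final gap of its path. This proves \eqref{Eqn:Singles}.

Put $\psi=2F+\log\alpha$, so that $\psi\le0$ and $P(\psi)\le0$. Let $d_v$ be the number of plain sites of type $v$. Windows determine types, so $W(w)$ is at least the number of types with $a_v>d_v$. Hence
\[
\alpha^{\Delta+W(w)}e^{S_\Gamma F(w)}\le\alpha^{\Delta-\sum_vd_v}\prod_{v\in\cT(w)}\alpha^{d_v+\1\{a_v>d_v\}}e^{a_vF(v)} .
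\]
If $a_v\ge2$, then $d_v+\1\{a_v>d_v\}\ge1+d_v/2$, and the factor of $v$ is at most
\[
\alpha^{d_v/2}e^{\psi(v)}e^{-\kappa(a_v-2)}.
\]
If $a_v=1$, then the factor is $\alpha e^{F(v)}\le\alpha^{d_v/2}e^{\psi(v)}e^A$. Since $a_v-2\ge a_v/3$ when $a_v\geq 3$, we obtain
\[
\alpha^{\Delta+W(w)}e^{S_\Gamma F(w)+\kappa e_3(w)/3}\le\alpha^{\Delta/2}e^{Ae_1(w)}\prod_{v\in\cT(w)}e^{\psi(v)} .
\]
By \eqref{Eqn:Singles} and the choice of $\eta$, we have $e^{Ae_1(w)}\le\alpha^{-\Delta/4}$. Now apply Lemma \ref{Lemma:Count}.
\end{proof}

The last lemma is used only in Section \ref{Sect:Circle}. Call a labeling \textit{connected} if the components of the frame cannot be divided into two non-empty groups with no window in common. A labeling of two cycles is a \textit{twin} if the cycles have the same length, their labels agree after a rotation, and the windows on each cycle are distinct.

\begin{lemma}\label{Lemma:Twins}
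Let $\Gamma$ be a marked frame that consists of $h\ge2$ cycles and has no plain sites. If $w$ is linked and connected and $e_3(w)<n/2$, then $h=2$ and $w$ is a twin.
\end{lemma}

\begin{proof}
Call an ordered pair of distinct sites with the same window a \textit{match}. Suppose $(i,i')$ and $(i+d,i'')$ are matches, where $0\le d<2m$. We claim that $i''=i'+d$. If not, then for each $0\le j\le n-\ell-d$ the sites $i+d+j$, $i'+d+j$ and $i''+j$ are distinct and have the same type. This gives $e_3(w)\ge n-3m\ge n/2$, a contradiction.

By connectedness there is a match $(i,i')$ with $i$ in a cycle $\Gamma_1$ and $i'$ in a different cycle $\Gamma_2$. Since $w$ is linked, consecutive sites of $\Gamma_1$ at which a match starts are less than $2m$ apart. By the claim and induction, for every $d\ge0$ the only possible match starting at $i+d$ is $(i+d,i'+d)$. The windows at which matches start overlap, so $w_{i+d}=w_{i'+d}$ for all $d\ge0$. Taking $d=|\Gamma_1|$ gives $i'+|\Gamma_1|=i'$, so $|\Gamma_2|$ divides $|\Gamma_1|$.

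The same argument applies with the cycles exchanged. Thus they have equal length, and every match that starts on one of them ends on the other. In particular the windows on each are distinct, and connectedness excludes a third cycle.
\end{proof}

\section{Moment bounds}\label{Sect:Moments}

We now prove properties (I) and (II). We begin with two observations about a labeling $w$ of a marked frame. Let $\mathcal I$ be any set of blocks. Expanding the product gives
\begin{equation}\label{Eqn:Expect}
\Bigl|\E\prod_{I\in\mathcal I}\Xi_I(w)\Bigr|\le2^{|\mathcal I|}\alpha^{j},
\end{equation}
where $j$ is the number of distinct windows in these blocks. This is because replacing a block $I$ by the constant $\alpha^{|I|}$ removes at most $|I|$ windows. Next, suppose that $w$ is not linked. Then some block $I$ has windows that each occur only once, so $\Xi_I(w)$ has mean zero and is independent of the other factors. The expectation in \eqref{Eqn:Expect} then vanishes whenever $I\in\mathcal I$.

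\begin{lemma}\label{Lemma:Moment}
Suppose that $F\le0$ and $\alpha e^{P(2F)}\le1$. Let $\Gamma$ be a marked frame, and let $c(w)$ be deterministic numbers with $|c(w)|\le e^{S_\Gamma F(w)}$. Then for each fixed integer $h\ge1$, uniformly in $t$,
\[
\E\Bigl|\sum_wc(w)\,\Xi(w)\Bigr|^{2h}\le\alpha^{h\Delta/2}e^{o(n)} .
\]
\end{lemma}

\begin{proof}
The left side is a sum over labelings of $2h$ disjoint copies of $\Gamma$, and only linked labelings contribute. Apply \eqref{Eqn:Expect} and Lemma \ref{Lemma:Linked}, with $\kappa=0$.
\end{proof}

In the next two lemmas we keep the hypotheses and notation of Proposition \ref{Prop:Main}.

\begin{lemma}\label{Lemma:Mass}
Property {\rm (I)} holds.
\end{lemma}

\begin{proof}
Choose $\vartheta\in(\theta,1)$ with $\theta\alpha e^{P(F)}\le\vartheta$, and let $G=F+\log(\theta/\vartheta)$. Then $G\le0$ and $P(G+\log\alpha)\le0$. Fix $k\le Jn$, $t\in[0,1]$ and $v\in B_n$, and put
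\[
\Sigma=\sum_u\xi^t(uv)e^{S_kG(u)}.
\]
The power $\Sigma^h$ is a sum over certain labelings $w$ of $h$ paths, each with $k+n$ sites. At most $hn$ types of $w$ fail to occur among the first $k$ sites of some path. So the random factor in the term of $w$ has expectation at most $\alpha^{|\cT(w)|-hn}$. Since $G\le0$, the deterministic factor is at most
\[
\exp\Bigl(hn\|G\|_\infty+\sum_{v'\in\cT(w)}G(v')+o(n)\Bigr).
\]
Lemma \ref{Lemma:Count}, with $\psi=G+\log\alpha$, yields $\E\Sigma^h\le e^{Chn+o(n)}$, where $C=\|G\|_\infty+|\log\alpha|$. Hence $\PP(\Sigma>e^{(C+1)n})\le e^{-hn+o(n)}$ for every $h$.

The sum $\Sigma$ is Lipschitz in $t$ with constant $e^{O(n)}$. A union bound over $k$, $v$ and $e^{O(n)}$ values of $t$ now gives (I), with $C_1=C+2$.
\end{proof}

\begin{lemma}\label{Lemma:Filtered}
Property {\rm (II)} holds.
\end{lemma}

\begin{proof}
Write $g(z)=\sum_{d=0}^Dg_dz^d$. Split $k=k_1+\dots+k_N$ into parts that differ by at most one. For large $n$ we have $k_i+D\le m$ and $ND\le m$. Put
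\[
T_i=(\alpha L)^{k_i}g(\alpha L),\qquad Q_a=\cL^a-(\alpha L)^a,
\]
and note that $Q_0=0$. Then
\begin{equation}\label{Eqn:Expand}
\cL^kg(\cL)^N=\prod_{i=1}^N\Bigl(T_i+\sum_{d=0}^Dg_dQ_{k_i+d}\Bigr).
\end{equation}
Expand the product. Constants written $O(1)$ in this proof may depend on $N$.

By \eqref{Eqn:Filter}, any product of factors $T_i$ has norm $O(1)$. This deals with the term that contains no factor $Q_a$. In each of the other terms, consider the maximal runs of factors $T_i$.
\begin{itemize}
\item A run at either end of the term is kept as a deterministic operator of norm $O(1)$.
\item An interior run whose exponents $k_i$ add up to at least $n$ is written as $U(\alpha L)^n$. Here $U$ is deterministic, and $\|U\|=O(1)$ by \eqref{Eqn:Filter}.
\item Any other interior run is expanded as a combination of powers $(\alpha L)^a$, with $a\le n+ND\le n+m$.
\end{itemize}
The operator in \eqref{Eqn:Expand} thus becomes a combination of $O(1)$ terms, with coefficients $O(1)$, of the form
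\begin{equation}\label{Eqn:Term}
U_p\,\Phi_p\;U_{p-1}(\alpha L)^n\Phi_{p-1}\;\cdots\;U_1(\alpha L)^n\Phi_1\;U_0 .
\end{equation}
Here $p\le N$, and the $U_j$ are deterministic with norm $O(1)$. Each $\Phi_j$ is a product of operators $Q_a$ and $(\alpha L)^a$ that begins and ends with some $Q_a$.

We associate a marked path with $\Phi_j$. Reading its factors from right to left, put down a block of $a$ sites for each $Q_a$, and $a$ plain sites for each $(\alpha L)^a$. Then append $n$ plain sites. Labelings of this path are words $u$, and the definition of the transfer operator gives
\[
(\alpha L)^n\Phi_j=\sum_u\Xi(u)\,L_{f_s}^u,\qquad\Phi_j=\sum_u\Xi(u)\,\alpha^{-n}\1_{[u'']}L_{f_s}^{u'} .
\]
In the second formula $u=u'u''$, with $|u''|=n$. We use the first formula for $j<p$ and the second for $j=p$. By \eqref{Eqn:Branch},
\[
\|L^u_{f_s}\|\le Ce^{S_{|u|}F(u)},\qquad\|\alpha^{-n}\1_{[u'']}L^{u'}_{f_s}\|\le Ce^{C'n}e^{S_{|u|}F(u)},
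\]
where $C'=A+|\log\theta|$ does not depend on $N$.

Let $\Gamma$ be the union of the $p$ marked paths. It is a marked frame with $O(n)$ sites. Applying \eqref{Eqn:Term} to $\varphi$ and evaluating at $x$ gives $\sum_wc(w)\Xi(w)$, where the numbers $c(w)$ are deterministic and
\[
|c(w)|\le e^{C'n+S_\Gamma F(w)+o(n)}\|\varphi\| .
\]
By Lemma \ref{Lemma:Moment} and Minkowski's inequality, for every $h$,
\[
\E\bigl|\cL^kg(\cL)^N\varphi(x)\bigr|^{2h}\le e^{2hC'n+o(n)}\|\varphi\|^{2h}.
\]
Markov's inequality gives (II), with $C_2=C'+1$.
\end{proof}

\section{Eigenvalues near the critical circle}\label{Sect:Circle}

\begin{proof}[Proof of Theorem \ref{Thm:Sharp}(a)]
Periodic measures are dense among the invariant measures \cite{Sigmund}, and the latter form a convex set with more than one point. So there are infinitely many periodic orbits on which the mean of $\re f$ exceeds $\log r$. Choose one of them, $O$, with least period $p>D$.

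For large $n$, the points of the finite set $\sigma^{-1}O$ begin with distinct words of length $n$. With probability at least $\alpha^p(1-\alpha)^{p|\cA|}$, the words of the points of $O$ are allowed and the others are forbidden. On this event the adjoint of $L_{f,n}$ sends the point mass at $\sigma x$ to $e^{f(x)}$ times the point mass at $x$, for every $x\in O$. Hence the spectrum contains all the $p$th roots of $e^{S_pf(x)}$.
\end{proof}

For part (b), we construct a polynomial $p$ such that $\tr p(L_{f,n})$ is exponentially small unless there is an eigenvalue near a given point of the circle. We then show that this trace has Gaussian fluctuations whose size is bounded below.

\begin{proof}[Proof of Theorem \ref{Thm:Sharp}(b)]
Write $F=\re f$, $L=L_f$ and $\cL=L_{f,n}$, and take $t=1$ throughout. By Section \ref{Sect:Transfer} we may assume that $f\in V_{j_0}$ and
\[
\alpha e^{P(2F)}=1,\qquad F\le-\kappa<0 .
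\]
Thus $\rho=1$. We may also choose $\theta$ so that $\theta e^{P(F)}<1$. All traces are taken on $V_n$. Let $g$ be the characteristic polynomial of $\alpha L$ on $V_{j_0}$. Since $L^nV_n\subset V_{j_0}$,
\begin{equation}\label{Eqn:Kill}
g(\alpha L)(\alpha L)^n=0\quad\text{on }V_n .
\end{equation}
Fix $\epsilon>0$, and fix $z_0$ with $|z_0|=1$ and $g(z_0)\ne0$. By compactness of the circle, it suffices to show that $\cL$ has an eigenvalue within $\epsilon$ of $z_0$ with probability tending to one.

\smallskip
\textit{Step 1: the polynomial.} On the closed unit disc, the function $z(1+z/z_0)/2$ has modulus less than one except at $z_0$. So there are $r>1$ and $\omega<1$ such that its modulus is at most $\omega$ on $\{|z|\le r,\ |z-z_0|\ge\epsilon\}$. We choose $r$ so that it is not the modulus of a root of $g$. Choose an integer $J\ge1$ with $|\cA|\omega^J\le e^{-2}$, put $k=Jn$, and define
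\[
p(z)=z^k\Bigl(\frac{1+z/z_0}{2}\Bigr)^kg(z)^N=\sum_jp_jz^j .
\]
By Theorem \ref{Thm:Main}, with overwhelming probability, the eigenvalues of $\cL$ with $|\lambda|\ge r$ are bounded in number and lie within $e^{-cn}$ of roots of $g$. They therefore satisfy $|p(\lambda)|\le C^{k}(Ce^{-cn})^N$. Fix $N\ge4J/\eta$ so large that this is at most $e^{-2n}$ for large $n$.

There are at most $|\cA|^n$ other eigenvalues on $V_n$. If none of them is within $\epsilon$ of $z_0$, then each satisfies $|p(\lambda)|=O(\omega^k)$, and so $|\tr p(\cL)|\le e^{-n}$ for large $n$. It remains to prove that
\begin{equation}\label{Eqn:Goal}
\PP\bigl(|\tr p(\cL)|\le e^{-n}\bigr)\to0 .
\end{equation}

\smallskip
\textit{Step 2: reduction to cycles without plain sites.} We have
\[
p(z)=\sum_{j=k}^{2k}\pi_jz^jg(z)^N,\qquad\text{where }\sum_j|\pi_j|=1.
\]
Expand each $\cL^jg(\cL)^N$ as in \eqref{Eqn:Expand}. The parts $k_i$ are now at least $\lfloor Jn/N\rfloor$, and $k_i+\deg g\le m$ for large $n$.

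The trace of a product of operators $Q_a$ and $(\alpha L)^a$, of total degree $j\ge n$, is a sum over closed walks on $B_n$. It equals
\begin{equation}\label{Eqn:Trace}
\sum_{x\in\Fix(\sigma^j)}e^{S_jf(x)}\,\Xi(x),
\end{equation}
where $x$ is viewed as a labeling of a cycle with $j$ sites. This cycle has a block for each $Q_a$ and plain sites for each $(\alpha L)^a$.

Consider a term of the expansion that contains a factor $T_i$, and read its factors cyclically. If some run of factors $T_i$ has exponents $k_i$ that add up to at least $n$, then the trace vanishes by \eqref{Eqn:Kill}. This includes the term without any $Q_a$. Otherwise, we expand the runs in powers of $\alpha L$. We obtain a bounded combination of sums \eqref{Eqn:Trace} over marked cycles with $\Delta\ge\lfloor Jn/N\rfloor$. By Lemma \ref{Lemma:Moment}, these sums are exponentially small in $L^2(\PP)$. Consequently
\begin{equation}\label{Eqn:Reduce}
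\E|\tr p(\cL)-Z|^2\to0,\qquad Z=\sum_\Gamma c_\Gamma Z_\Gamma .
\end{equation}
Here $\Gamma$ ranges over marked cycles with $N$ blocks and no plain sites, and $Z_\Gamma$ is the sum \eqref{Eqn:Trace} for $\Gamma$. The deterministic coefficients satisfy
\begin{equation}\label{Eqn:Coeff}
\sum_\Gamma|c_\Gamma|=O(1),\qquad\sum_{|\Gamma|=j}c_\Gamma=p_j .
\end{equation}

\smallskip
\textit{Step 3: cumulants.} Fix $h\ge2$, and consider the joint cumulant of $Z_{\Gamma_1},\dots,Z_{\Gamma_h}$, some of which may be replaced by their complex conjugates. By multilinearity it is a sum over labelings $w=(x^1,\dots,x^h)$ of the disjoint union $\Gamma$ of these cycles. The term of $w$ is a number of modulus $e^{S_\Gamma F(w)}$ times the joint cumulant of $\Xi(x^1),\dots,\Xi(x^h)$.

This last cumulant vanishes, by independence, unless $w$ is connected. It is also a fixed linear combination of products of moments, one product for each partition of $\{1,\dots,h\}$. By \eqref{Eqn:Expect} and the observation that follows it, each product is $O(\alpha^{W(w)})$, and vanishes unless $w$ is linked. By Lemma \ref{Lemma:Linked}, the labelings with $e_3(w)\ge n/2$ contribute at most $e^{-\kappa n/6+o(n)}$ in total.

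Lemma \ref{Lemma:Twins} now shows that the joint cumulants of order $h\ge3$ are exponentially small. It also shows that, up to an exponentially small error, only twins contribute to the covariances.

\smallskip
\textit{Step 4: the variance.} Let $(x,x')$ be a twin on two cycles of length $j$. Both $\Xi(x)$ and $\Xi(x')$ have mean zero. Identify the two cycles by the rotation that matches their labels. In the expansion of $\Xi(x)\Xi(x')$, take the term in which the blocks covering a set of sites $O$ in the first cycle, and $O'$ in the second, are replaced by constants. Since $\xi_u^2=\xi_u$, its expectation is
\[
\pm\alpha^{|O|+|O'|}\alpha^{j-|O\cap O'|}=\pm\alpha^{j+|O\cup O'|}.
\]
Every block has at least $\lfloor Jn/N\rfloor$ sites. Hence $\E\,\Xi(x)\Xi(x')=\alpha^j(1+O(e^{-c'n}))$ for some $c'>0$.

Put $\psi=2F+\log\alpha$, and let $v_j$ be the sum of $e^{S_j\psi(x)}$ over the points $x\in\Fix(\sigma^j)$ that have $j$ distinct windows. Each such $x$ belongs to $j$ twins $(x,x')$. Therefore, after decreasing $c'$,
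\[
\E\bigl[(Z_\Gamma-\E Z_\Gamma)\overline{(Z_{\Gamma'}-\E Z_{\Gamma'})}\bigr]=\1\{|\Gamma|=|\Gamma'|\}\,|\Gamma|\,v_{|\Gamma|}+O(e^{-c'n}).
\]

We claim that $v_j\to1$, uniformly for $k\le j\le\deg p$. Since $P(\psi)=0$, the sum over all of $\Fix(\sigma^j)$ tends to one by \eqref{Eqn:Pressure}. If $x$ has a repeated window, then at least $n-\ell+1$ sites have a repeated type, so $\sum_v(a_v-1)\ge n/3$. As $\psi\le\log\alpha$, this gives
\[
e^{S_j\psi(x)}\le\alpha^{n/3}\prod_{v\in\cT(x)}e^{\psi(v)}.
\]
By Lemma \ref{Lemma:Count}, such points contribute at most $\alpha^{n/3}e^{o(n)}$, which proves the claim.

Using \eqref{Eqn:Coeff}, we obtain
\[
\E|Z-\E Z|^2=\sum_jjv_j|p_j|^2+o(1).
\]
The polynomial $p$ has at most $k+N\deg g+1$ non-zero coefficients, all with $j\ge k$. Also $|p(z_0)|=|g(z_0)|^N$. By the Cauchy--Schwarz inequality,
\[
\liminf_n\E|Z-\E Z|^2\ge|g(z_0)|^{2N}>0 .
\]

\smallskip
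\textit{Step 5: conclusion.} For each $n$, let $Z'$ be whichever of the real and imaginary parts of $Z$ has the larger variance. This variance is bounded away from zero. By Step 3 and \eqref{Eqn:Coeff}, each cumulant of $Z'$ of order at least three tends to zero. By the method of moments, $Z'$ converges to the standard normal law after centering and division by its standard deviation. Thus $\PP(|Z'|\le\epsilon_n)\to0$ whenever $\epsilon_n\to0$, whatever the mean of $Z'$ may be. Together with \eqref{Eqn:Reduce}, this proves \eqref{Eqn:Goal}.
\end{proof}

\section{Zeta functions, escape rates, and flows}\label{Sect:Applications}

\begin{proof}[Proof of Corollary \ref{Cor:RH}]
For $f=0$ we have $\beta(f)=0$ and $\rho=\sqrt{\alpha q}$. The only non-zero eigenvalue of $\alpha L_0$ on $V_1$ is $\alpha q$, and it is simple. On $V_n$, which has dimension $q^n$,
\[
\tr L_{0,n}^k=|Y_n\cap\Fix(\sigma^k)|,\qquad\zeta_{Y_n}(z)=\det(1-zL_{0,n})^{-1}.
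\]
All the assertions now follow from Theorems \ref{Thm:Main} and \ref{Thm:Sharp}(b), with $\theta$ small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Escape}]
The assumption says that $e^{\beta(f)}<\alpha e^{P(f)}$. The variational principle gives $P(2f)\le P(f)+\beta(f)$, and so $\alpha e^{P(2f)}<(\alpha e^{P(f)})^2$. Hence $r_1<\alpha e^{P(f)}$.

Apply Theorem \ref{Thm:Main}, in which now $D=1$. With overwhelming probability, $L_{f,n}$ has a simple eigenvalue $\lambda$ within $e^{-cn}$ of $\alpha e^{P(f)}$, and the rest of its spectrum lies in $\{|z|<r\}$. As the operator is real, $\lambda$ is real and positive. Write $\mu=\varphi_0\nu_0$ as in Section \ref{Sect:Transfer}. Then
\[
L_{f,n}^k\varphi_0=\lambda^k\varphi_n+O(r^k)\quad\text{in }\cB,
\]
where $\varphi_n\ge0$ and $L_{f,n}\varphi_n=\lambda\varphi_n$. A non-zero eigenfunction $\varphi$ for $\lambda$ satisfies $|\varphi|\le C\varphi_0$, and hence $|\varphi|\le C\varphi_n$ by positivity. So $\varphi_n\ne0$, and $\int\varphi_n\,d\nu_0>0$.

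For bounded measurable $\chi$,
\[
\int_{U_k}\chi\circ\sigma^k\,d\mu=e^{-kP(f)}\int\chi\,L_{f,n}^k\varphi_0\,d\nu_0 .
\]
This proves (b), with error $O((r/\lambda)^k)$ and with limit proportional to $\varphi_n\nu_0$. The same identity, with $\varphi_n$ in place of $\varphi_0$, shows that this limit is conditionally invariant. Taking $\chi=1$ shows that the escape rate is $P(f)-\log\lambda$. By \cite[Proposition 7.1]{McGoff2018}, the escape rate through a finite union of cylinders is $P(f)$ minus the pressure on the survivor set. Therefore $P_{Y_n}(f)=\log\lambda$, and (a) follows after decreasing $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Flow}]
On $\Omega$ the essential spectral radius of $\alpha L_{-s\tau}$ is less than one, and for large real $s$ so is the spectral radius. By the analytic Fredholm theorem, $\cZ$ is discrete.

Fix $s_0\in\Omega$, and choose a real $a\in\Omega$ with $a<\re s_0$. Since $a>\delta/2$ and $\tau>0$, the three numbers
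\[
e^{-a\min\tau},\qquad\sqrt{\alpha e^{P(-2a\tau)}},\qquad\theta\alpha e^{P(-a\tau)}
\]
are less than one. Choose $r_0<r<1$, with $r_0$ greater than all three, such that $\alpha L_{-s\tau}$ has no spectrum in $\{r_0\le|z|\le r\}$ at $s=s_0$. The same is then true on a small closed disc $\cD\subset\{\re s\ge a\}$ centered at $s_0$. Proposition \ref{Prop:Main} applies with $f=-\log r_0$, with $F=-a\tau-\log r_0$, and with radius $r/r_0$.

Let $z_i(s)$ and $\lambda_i(s)$ be the eigenvalues of $\alpha L_{-s\tau}$ and $L_{-s\tau,n}$, respectively, of modulus greater than $r$. Put
\[
d(s)=\prod_i(1-z_i(s)),\qquad d_n(s)=\prod_i(1-\lambda_i(s)).
\]
With overwhelming probability, both functions are holomorphic near $\cD$, and $|d_n-d|=O(e^{-cn})$ on $\cD$. Their zeros are the points of $\cZ$ and the resonances, respectively. We define multiplicity as the order of vanishing. This does not depend on $r$, since changing $r$ multiplies these functions locally by non-vanishing holomorphic functions.

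Finally, cover $\overline U$ by the interiors of finitely many such discs. We can arrange that each disc either misses $\cZ$, or lies in $U$ and meets $\cZ$ only at its center, and that the discs of the second kind are pairwise disjoint. Rouch\'e's theorem on each disc completes the proof.
\end{proof}

\end{document}
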